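\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}

\title{Computing the Haken Number of a 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Haken number of a compact, orientable, irreducible, $\partial$-irreducible 3-manifold $M$ is the largest number of disjoint, pairwise non-parallel, two-sided, incompressible and $\partial$-incompressible surfaces in $M$, of any genus. We prove that the Haken number is computable. There is an algorithm which takes a triangulation of $M$ and constructs a largest collection of such surfaces, and likewise a largest collection of closed ones. The proof turns the problem into finitely many systems of word equations, in which non-parallelism is certified by normal coordinates modulo two.

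It follows that the Haken number is realized by surfaces whose genus is at most a computable function of the number of tetrahedra. We also recover the computability of the cut number.
\end{abstract}
\maketitle

\section{Introduction}

Finiteness theorems for disjoint surfaces have been basic to 3-manifold topology since 1929, when Kneser bounded the number of disjoint, non-parallel essential spheres \cite{kneser}. Haken extended this to incompressible surfaces of arbitrary genus (see \cite{haken68} and \cite[Chapter III]{jaco80}). The best possible bound for a given manifold $M$ is a topological invariant, its {\it Haken number} $h(M)$. In 1984 Jaco and Oertel \cite{jo} gave an algorithm to decide whether a closed irreducible manifold is Haken, that is, whether $h(M)\ge 1$. In the same year Oertel \cite{oertel} described the isotopy classes of incompressible surfaces by means of branched surfaces, and in 1995 Tollefson \cite{tollefson} did so by means of normal surfaces of least weight.

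Later work has made much of this picture effective. Bachman \cite{bachman} bounded the Haken number of a closed manifold by twice the number of tetrahedra. Agol, Hass and Thurston \cite{aht}, and Schaefer, Sedgwick and \v{S}tefankovi\v{c} \cite{sss}, gave efficient ways to analyze the components of a normal surface or curve with given coordinates. Dunfield, Garoufalidis and Rubinstein \cite{dgr} showed how to count possibly disconnected essential surfaces by Euler characteristic, for a large class of hyperbolic manifolds. They point out that it is much harder to understand how the surfaces in an infinite family break into components. The Haken number depends on exactly this, and as far as we know no algorithm to compute it has been given.

The difficulty is the absence of a bound on genus. If $h(M)\ge k$ then a search will eventually find $k$ suitable surfaces, but if $h(M)<k$ nothing tells the search to stop. The usual remedy is to replace a surface by its fundamental summands. Here that fails, because the summands may intersect each other. We resolve the difficulty as follows.

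\medskip
\noindent {\bf Theorem \ref{t:main}.} {\it There is an algorithm which, given a triangulation of a compact, connected, orientable, irreducible, $\partial$-irreducible 3-manifold $M$, computes the Haken number $h(M)$ and the closed Haken number $h_0(M)$, and constructs collections of surfaces which realize them.}
\medskip

The manifold may contain essential tori, annuli and one-sided surfaces, and it may fiber. One consequence of the proof is the missing bound on genus.

\medskip
\noindent {\bf Corollary \ref{c:genus}.} {\it There is a computable function $\beta$ with the following property. If $M$ has a triangulation with $t$ tetrahedra and $h(M)\ge k$, then $M$ contains $k$ disjoint, pairwise non-parallel, connected essential surfaces whose first Betti numbers sum to at most $\beta(t)$.}
\medskip

At the end of the paper we treat two variants of the definition, and recover the known fact that the cut number is computable. We make no claim about running time.

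The proof relies on two substantial published results. One is Tollefson's theorem on least weight surfaces (Theorem \ref{t:tollefson}). The other is the decidability of word equations, due to Makanin \cite{makanin77}, in the form proved by Diekert, Guti\'errez and Hagenah (Theorem \ref{t:dgh}). They are combined in three steps.

\begin{itemize}
\item We break ties between least weight surfaces lexicographically. In the family of normal surfaces determined by the winner, isotopic two-sided surfaces have equal coordinates. Oertel's branched surfaces without isotopy relations \cite{oertel} serve a similar purpose.

\item We show that disjoint, connected, two-sided normal surfaces with distinct coordinates are linearly independent {\it modulo two}, once doubles of one-sided surfaces have been halved. So non-parallelism has a certificate of bounded size, however large the surfaces are.

\item We record a partition of the components of a normal surface by words, which satisfy a non-commutative form of the matching equations. This encoding is the one used in \cite{sss}. Here the lengths of the words are unknown, and the certificate becomes a regular constraint on them. What we compute is a relative of the rank of a system of word equations, which was studied by Makanin \cite{makanin79}.
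\end{itemize}

\section{Background material.}

We work in the PL category. Unless stated otherwise, $M$ is a compact, connected, orientable 3-manifold which is irreducible and has incompressible (possibly empty) boundary. Surfaces are compact and properly embedded, and need not be connected. Isotopies are ambient, and may move $\partial M$ within itself. The number of components of a surface $S$ is denoted $|S|$.

A surface is {\it essential} if it is two-sided and each component is incompressible, $\partial$-incompressible, and neither a sphere nor a disk. Two disjoint connected surfaces are {\it parallel} if they are the two ends of a product $F\times I\subset M$ which meets $\partial M$ in $\partial F\times I$. Parallel surfaces are isotopic. A closed connected surface is {\it peripheral} if it cuts off a collar of a component of $\partial M$. We allow essential surfaces to have peripheral components. The opposite convention is dealt with in Corollary \ref{c:peripheral}.

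We will need the following classical algorithms. They go back to Haken \cite{haken61}, and can be found in \cite{jt} and in \cite[Chapters 4 and 6]{matveev}.

\begin{thm}
\label{t:tests}
There are algorithms to decide whether a given two-sided surface in $M$ is essential, and whether two given disjoint, connected, essential surfaces are parallel. There is also an algorithm which finds a compressing disk for the boundary of a compact, orientable, irreducible 3-manifold, or reports that none exists.
\end{thm}

\section{Systems of surfaces}

\begin{dfn}
A {\it system} is an essential surface no two of whose components are parallel. The {\it Haken number} $h(M)$ is the maximum of $|S|$ over all systems $S$. The {\it closed Haken number} $h_0(M)$ is the maximum over all closed systems. The empty system is allowed.
\end{dfn}

Some authors use the least size at which parallel components are forced, which is larger by one.

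\begin{ex}
Let $F$ be a closed orientable surface of genus $g\ge 2$. A connected essential surface in $F\times I$ is isotopic to a level surface or to a vertical annulus. Hence $h_0(F\times I)=1$ and $h(F\times I)=3g-3$.
\end{ex}

\begin{ex}
The 3-torus contains infinitely many isotopy classes of essential tori, but any two disjoint ones are parallel. Its Haken number is one.
\end{ex}

It costs little to keep track of homology along with the number of components.

\begin{dfn}
The {\it rank} of a system $S$ is the dimension of the subspace of $H_2(M,\partial M;\Z/2)$ spanned by the components of $S$.
\end{dfn}

\section{Normal Surfaces: Definitions}
\label{s:normal}

Fix a triangulation $T$ of $M$ with $t$ tetrahedra. We take $T$ to be a simplicial complex, subdividing it if necessary. In each tetrahedron there are four types of normal triangle and three types of normal quadrilateral. A {\it normal surface} $S$ is one which meets every tetrahedron in a disjoint union of such disks. Its {\it vector} $v(S)\in\Z^{7t}$ lists the number of disks of each type, and its {\it support} is the set of types which occur. A set of disk types is {\it admissible} if it contains at most one quadrilateral type from each tetrahedron. The {\it weight} $\wt(S)$ is the number of points in which $S$ meets the 1-skeleton.

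We use the following standard facts (see \cite{jt} or \cite[Chapter 3]{matveev}).

\begin{enumerate}
\item[(N1)] The vectors of normal surfaces are the non-negative integer solutions of the linear {\it matching equations} which have admissible support. The vector determines the surface up to normal isotopy. The vector of a surface is the sum of the vectors of its components.

\item[(N2)] The number of points of $S$ on an edge is a sum of coordinates of $v(S)$. So $\wt(S)$ is a linear function of $v(S)$. These numbers, taken modulo two, form a cocycle dual to $[S]\in H_2(M,\partial M;\Z/2)$. So $[S]$ is a linear function of the reduction of $v(S)$ modulo two.

\item[(N3)] Write $nS$ for the normal surface with vector $nv(S)$. If $S$ is two-sided then $nS$ consists of $n$ parallel copies of $S$. For any $S$, the surface $2S$ is the frontier of a regular neighborhood of $S$, and is two-sided. It has two parallel copies of each two-sided component of $S$. For each one-sided component $A$ of $S$ it has a single component, with vector $2v(A)$.

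\item[(N4)] Among the surfaces in general position which are isotopic to a given essential surface, the smallest weight is attained by a normal surface. Such a surface is said to have {\it least weight}.
\end{enumerate}

If two components of a two-sided normal surface have the same vector then, by (N1) and (N3), they are parallel. Hence the components of a normal system have distinct vectors.

The next statement is contained in Theorems 4.2 and 5.5 of \cite{tollefson}. See also \cite[Section 3]{dgr}, whose linear formulation we follow. In the language of those papers, the surfaces with support contained in $\sigma$ are the ones carried by the carrier face of $S$. Those with support equal to $\sigma$ are the ones carried by the interior of that face.

\begin{thm}
\label{t:tollefson}
{\rm [Tollefson \cite{tollefson}]} Let $S$ be a non-empty essential normal surface of least weight, with support $\sigma$.
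\begin{enumerate}
\item Every two-sided normal surface with support contained in $\sigma$ is essential and has least weight.
\item There is a linear subspace $W\subset\R^{7t}$ such that the following hold for all two-sided normal surfaces $F$ and $G$ of equal weight, with supports contained in $\sigma$.
\begin{enumerate}
\item If $F$ and $G$ are isotopic then $v(F)-v(G)\in W$.
\item If both supports equal $\sigma$ and $v(F)-v(G)\in W$, then $mF$ is isotopic to $mG$ for some $m\ge 1$.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{Minimal normal surfaces}

An isotopy class may contain many normal surfaces of least weight. In this section we single one out, and show that its support distinguishes isotopy classes.

\begin{dfn}
For $x,y\in\R^{7t}$ write $x\prec y$ if $(\wt(x),x_1,\dots,x_{7t})$ precedes $(\wt(y),y_1,\dots,y_{7t})$ lexicographically. Here $\wt$ is a fixed linear function as in (N2). An essential normal surface $S$ is {\it minimal} if no normal surface $G$ isotopic to $S$ has $v(G)\prec v(S)$.
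\end{dfn}

This is a total order, and it is preserved by translations and by multiplication by positive numbers. There are only finitely many normal vectors of a given weight. So by (N4) every essential surface is isotopic to a minimal one, and minimal surfaces have least weight.

\begin{lem}
\label{l:multiple}
If $S$ is minimal then so is $nS$, for every $n\ge 1$.
\end{lem}

\begin{proof}
Let $G$ be a normal surface isotopic to $nS$. The isotopy takes the $n$ parallel copies of $S$ to disjoint surfaces $G_1,\dots,G_n$. Each $G_i$ is a union of components of $G$, so it is normal. It is isotopic to $S$, so $v(S)\preceq v(G_i)$. Adding these inequalities gives $v(nS)\preceq v(G)$.
\end{proof}

\begin{lem}
\label{l:rigid}
Let $S$ be a non-empty minimal surface with support $\sigma$. If $A$ and $B$ are isotopic two-sided normal surfaces with supports contained in $\sigma$, then $v(A)=v(B)$.
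\end{lem}

\begin{proof}
Suppose not, and say $v(B)\prec v(A)$. By Theorem \ref{t:tollefson}(1) both surfaces have least weight, so their weights are equal. By part (2a) we have $v(B)-v(A)\in W$.

Choose $n$ larger than every coordinate of $v(A)$. The vector
\[x=nv(S)+v(B)-v(A)\]
is a non-negative integer solution of the matching equations, with support exactly $\sigma$. Let $G$ be the normal surface with vector $2x$. It is two-sided by (N3). The surfaces $G$ and $2nS$ have the same weight, both have support $\sigma$, and
\[v(G)-v(2nS)=2\big(v(B)-v(A)\big)\in W.\]
By part (2b), $mG$ is isotopic to $2mnS$ for some $m\ge1$. But $v(mG)\prec v(2mnS)$, which contradicts Lemma \ref{l:multiple}.
\end{proof}

\section{Normal surfaces modulo two}

\begin{dfn}
A normal surface is {\it even} if every coordinate of its vector is even. Otherwise it is {\it odd}.
\end{dfn}

By (N1), an even surface has the form $2N$ for a normal surface $N$. By (N3), a connected even surface is therefore the double of a one-sided surface. The next lemma says that such doubles are the only source of linear relations modulo two among the components of a system.

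\begin{lem}
\label{l:parity}
Let $S$ be a two-sided normal surface whose components $S_1,\dots,S_k$ have distinct vectors. Put $n_i=v(S_i)$ if $S_i$ is odd, and $n_i=\frac12v(S_i)$ if $S_i$ is even. Let $N$ be the normal surface with vector $n_1+\dots+n_k$. Then
\begin{enumerate}
\item $N$ has exactly $k$ components $N_1,\dots,N_k$, with $v(N_i)=n_i$, and $N_i$ is two-sided if and only if $S_i$ is odd;
\item the vectors $n_1,\dots,n_k$ are linearly independent modulo two.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $N$ exists by (N1), and has the same support as $S$. Add to $S$ one parallel copy of each odd component. The result has vector $2v(N)$, so it is normally isotopic to $2N$. Thus, in the list of vectors of the components of $2N$, the vector of each odd $S_i$ appears exactly twice, the vector of each even $S_i$ appears exactly once, and nothing else appears.

Compare this with the description of $2N$ in (N3). A two-sided component of $N$ contributes its vector twice to the list, so it must be odd. A one-sided component contributes one even vector. Hence the two-sided components of $N$ correspond bijectively to the odd $S_i$, and have the same vectors. The one-sided components correspond bijectively to the even $S_i$, and have half their vectors. This proves (1).

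If (2) fails then some non-empty union $U$ of components of $N$ is even. So $U=2U'$ for a non-empty normal surface $U'$. In particular $U$ is two-sided. By (1) its components are then all odd, and have distinct vectors. But by (N3) any component of $U'$ gives rise either to two components of $U$ with the same vector, or to an even component of $U$. This is a contradiction.
\end{proof}

As a first application we obtain Kneser--Haken finiteness, with a small constant (compare \cite{bachman}).

\begin{cor}
\label{c:t}
Every system has at most $t$ components.
\end{cor}

\begin{proof}
Let $S$ be a normal system, and suppose $T$ has $p$ vertices. Add to $S$ a small linking sphere or disk about each vertex. The components of the resulting two-sided surface have distinct vectors. By Lemma \ref{l:parity}(2) these $|S|+p$ vectors are linearly independent over $\R$. They involve at most $t$ quadrilateral types. A real solution of the matching equations in which all quadrilateral coordinates vanish is a linear combination of the $p$ vertex links. So our vectors lie in a space of dimension at most $t+p$.
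\end{proof}

\section{Normal surfaces and word equations}

Let $\Gamma$ be a finite alphabet with an involution $a\mapsto\bar a$, which may have fixed points. For a word $w=b_1\cdots b_n$ put $\overline w=\bar b_n\cdots\bar b_1$. A {\it word equation} has the form $U=V$, where $U$ and $V$ are products of variables $X$ and their conjugates $\overline X$. A {\it solution} assigns a word in $\Gamma$ to each variable so that the two sides become the same word. No cancellation is allowed. A {\it regular constraint} requires the value of a variable to be accepted by a given finite automaton.

Makanin \cite{makanin77} proved that word equations without involution or constraints are decidable. Regular constraints were added by Schulz \cite{schulz}. The version we need builds on work of Plandowski \cite{plandowski}. It is the main theorem on free monoids with involution in \cite{dgh}, where fixed points of the involution on $\Gamma$ are explicitly permitted.

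\begin{thm}
\label{t:dgh}
{\rm [Diekert--Guti\'errez--Hagenah \cite{dgh}]} There is an algorithm which decides whether a finite set of word equations with regular constraints, over a finite alphabet with involution, has a solution.
\end{thm}

When a solution exists one can be found, by trying all assignments in order of total length.

\begin{dfn}
For $0\le j\le k$ let $\Gamma_{j,k}$ be the alphabet of letters $a_i$ and $\bar a_i$, $1\le i\le k$, where $a_i\ne\bar a_i$ for $i\le j$ and $a_i=\bar a_i$ for $i>j$. We call $i$ the {\it color} of $a_i$ and of $\bar a_i$.

A {\it labeling} of a normal surface $N$ assigns a letter of $\Gamma_{j,k}$ to each transversely oriented normal disk of $N$, subject to two rules.
\begin{enumerate}
\item Reversing the transverse orientation replaces the letter $b$ by $\bar b$.
\item Two disks which share a normal arc, and whose transverse orientations agree along it, receive the same letter.
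\end{enumerate}
\end{dfn}

The color is constant on each component of a labeled surface. A component of color $i\le j$ is two-sided, since the orientations labeled $a_i$ fit together. Conversely, any assignment of colors to components comes from a labeling, provided the components with colors $i\le j$ are two-sided.

\begin{dfn}
Let $N$ be a labeled normal surface with support $\sigma$, and let $N(i)$ be the union of its components of color $i$. The {\it parity matrix} of $N$ is the matrix over $\Z/2$, with $k$ rows and with columns indexed by $\sigma$, whose $i^{\rm th}$ row is the reduction of $v(N(i))$.
\end{dfn}

We now write down the equations. Fix a transverse direction for every disk type, choosing for each triangle the direction away from the vertex it cuts off. Let $\sigma$ be an admissible set. Take one variable $X_\tau$ for each $\tau\in\sigma$, and let $X_\tau$ stand for the empty word when $\tau\notin\sigma$.

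Let $\Delta$ be a tetrahedron, $f$ a face of $\Delta$, and $u$ a vertex of $f$. Exactly two disk types in $\Delta$ meet $f$ in an arc which cuts off $u$. One is the triangle $\tau$ at $u$. The other is the quadrilateral $q$ which has $u$ and the vertex opposite $f$ on the same side. Define
\[
P(\Delta,f,u)=
\begin{cases}
X_\tau X_q & \text{if the direction of $q$ points away from $u$,}\\
X_\tau \overline{X_q} & \text{otherwise.}
\end{cases}
\]

\begin{dfn}
Let $\Pi$ be a matrix over $\Z/2$ with $k$ rows and with columns indexed by $\sigma$. The problem $E(\sigma,j,k,\Pi)$, over the alphabet $\Gamma_{j,k}$, consists of the following equations and constraints.
\begin{enumerate}
\item For each face $f$ shared by tetrahedra $\Delta$ and $\Delta'$, and each vertex $u$ of $f$,
\[P(\Delta,f,u)=P(\Delta',f,u).\]
\item For each $\tau\in\sigma$ the word $X_\tau$ is non-empty.
\item For each $\tau\in\sigma$ and each $i$, the number of letters of color $i$ in $X_\tau$ is congruent to $\Pi_{i\tau}$ modulo two.
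\end{enumerate}
\end{dfn}

Each constraint in (2) and (3) is recognized by an automaton with two states. So Theorem \ref{t:dgh} applies.

\begin{lem}
\label{l:words}
The problem $E(\sigma,j,k,\Pi)$ has a solution if and only if there is a normal surface with support $\sigma$, labeled by $\Gamma_{j,k}$, whose parity matrix is $\Pi$. Such a surface can be constructed from any solution.
\end{lem}

\begin{proof}
Suppose $N$ is such a surface. Pass through its disks of type $\tau$ in the chosen direction, orient each one in that direction, and let $X_\tau$ be the word spelled by their labels. By the first rule for labelings, passing through them in the opposite direction spells $\overline{X_\tau}$.

Consider the arcs of $N\cap f$ which cut off $u$, ordered and transversely oriented away from $u$. In $\Delta$ they belong first to the triangles at $u$, and then to the quadrilaterals of type $q$. So the labels of the adjacent disks in $\Delta$ spell $P(\Delta,f,u)$. By the second rule, the adjacent disks in $\Delta'$ spell the same word. Thus the equations hold. The constraints hold by the definitions of support and parity matrix.

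Conversely, suppose we have a solution. Taking lengths in the equations gives the matching equations for the vector whose $\tau$-coordinate is the length of $X_\tau$. The support of this vector is $\sigma$, which is admissible, so it is the vector of a normal surface $N$. Give the $m^{\rm th}$ disk of type $\tau$, oriented in the chosen direction, the $m^{\rm th}$ letter of $X_\tau$. Label its opposite orientation according to the first rule. The equations, read one letter at a time, are then precisely the second rule. Constraint (3) says that the parity matrix is $\Pi$.
\end{proof}

\begin{ex}
The equation $XY=YX$ illustrates what is gained over the matching equations. It places no condition at all on the lengths of $X$ and $Y$. However, in any solution $X$ and $Y$ are powers of a common word. So the matrix which counts the letters of each color in $X$ and in $Y$ has rank at most one.
\end{ex}

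\section{Finding the largest systems.}

We can now put the three steps together. The following theorem replaces the collection of all systems by a finite list.

\begin{thm}
\label{t:list}
There is an algorithm which, given $T$, constructs a finite set $\mathcal L(T)$ of two-sided normal surfaces with the following property. For every non-empty system $S$ there is a surface $G\in\mathcal L(T)$ such that
\begin{enumerate}
\item $G$ is essential, and meets the same components of $\partial M$ as $S$ does;
\item some union of components of $G$ is a system $S'$ with $|S'|=|S|$ and $\rk(S')\ge\rk(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
The algorithm runs through all admissible sets $\sigma$, all integers $1\le k\le t$ and $0\le j\le k$, and all matrices $\Pi$ over $\Z/2$ which have columns indexed by $\sigma$ and $k$ linearly independent rows. There are finitely many such choices. For each, it uses Theorem \ref{t:dgh} to decide whether $E(\sigma,j,k,\Pi)$ has a solution. If so, it finds one, builds the normal surface given by Lemma \ref{l:words}, and places the double of that surface in $\mathcal L(T)$.

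Now let $S$ be a system with $k\ge1$ components and rank $r$. By Corollary \ref{c:t} we have $k\le t$. Isotope $S$ to be minimal, and let $\sigma$ be its support. Number its components so that $S_1,\dots,S_j$ are odd and $S_{j+1},\dots,S_k$ are even.

Let $N=N_1\cup\dots\cup N_k$ be the surface of Lemma \ref{l:parity}. As $N_1,\dots,N_j$ are two-sided, $N$ has a labeling by $\Gamma_{j,k}$ in which $N_i$ has color $i$. The rows of its parity matrix $\Pi$ are independent, by Lemma \ref{l:parity}(2). By Lemma \ref{l:words} the problem $E(\sigma,j,k,\Pi)$ has a solution. So the algorithm constructs some labeled surface $N'$ with support $\sigma$ and parity matrix $\Pi$, and $G=2N'$ belongs to $\mathcal L(T)$.

By Theorem \ref{t:tollefson}(1) the surface $G$ is essential. The components of $\partial M$ met by a normal surface depend only on its support. This proves (1).

The surface $N'(i)$ need not be connected, so we must select components. By (N2) the even components of $S$ are zero in $H_2(M,\partial M;\Z/2)$, and $[N'(i)]=[S_i]$ for $i\le j$. Hence the classes of $N'(1),\dots,N'(j)$ span a space of dimension $r$. All components of these surfaces are two-sided. We may therefore choose two-sided components $A_1,\dots,A_r$ of $N'$ whose homology classes are independent. By (N2) their vectors are independent modulo two.

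Every row of $\Pi$ is a sum of reductions of vectors of components of $N'$. So these reductions span a space of dimension at least $k$. We may therefore extend our choice to components $A_1,\dots,A_k$ of $N'$ whose vectors are independent modulo two.

Regard $G$ as the frontier of a regular neighborhood of $N'$. For each $i$ let $S_i'$ be one component of the frontier of the neighborhood of $A_i$. These are distinct components of $G$, and
\[v(S_i')=\epsilon_i\,v(A_i),\qquad \epsilon_i\in\{1,2\}.\]
Suppose $S_i'$ and $S_l'$ are parallel for some $i\ne l$. They are then isotopic two-sided normal surfaces with supports contained in $\sigma$. Lemma \ref{l:rigid} gives $\epsilon_iv(A_i)=\epsilon_lv(A_l)$. So either $v(A_i)=v(A_l)$, or one of these vectors is twice the other. Both possibilities contradict their independence modulo two.

Thus $S'=S_1'\cup\dots\cup S_k'$ is a system with $k$ components. For $i\le r$ the surface $S_i'$ is parallel to $A_i$, so $\rk(S')\ge r$.
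\end{proof}

Note that the algorithm never has to recognize which sets $\sigma$ are supports of minimal surfaces. The other sets only add harmless surfaces to the list.

\begin{thm}
\label{t:main}
There is an algorithm which, given a triangulation of a compact, connected, orientable, irreducible, $\partial$-irreducible 3-manifold $M$, computes the Haken number $h(M)$ and the closed Haken number $h_0(M)$, and constructs collections of surfaces which realize them.
\end{thm}

\begin{proof}
Construct $\mathcal L(T)$. For each $G\in\mathcal L(T)$ and each union of components of $G$, use Theorem \ref{t:tests} to decide whether that union is a system. Let $\mathcal S$ be the finite set consisting of the systems found, together with the empty system. Output a member of $\mathcal S$ with the most components, and a closed member of $\mathcal S$ with the most components.

Every member of $\mathcal S$ is a system, so the outputs have at most $h(M)$ and $h_0(M)$ components, respectively. Conversely, for any non-empty system $S$, Theorem \ref{t:list} provides $S'\in\mathcal S$ with $|S'|=|S|$. If $S$ is closed then so is $S'$, by part (1) of that theorem. Hence the outputs have exactly $h(M)$ and $h_0(M)$ components.
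\end{proof}

The same set $\mathcal S$ decides, for given $k$ and $r$, whether $M$ contains a system with $k$ components and rank at least $r$.

\begin{cor}
\label{c:genus}
There is a computable function $\beta$ with the following property. If $M$ has a triangulation with $t$ tetrahedra and $h(M)\ge k$, then $M$ contains $k$ disjoint, pairwise non-parallel, connected essential surfaces whose first Betti numbers sum to at most $\beta(t)$.
\end{cor}

\begin{proof}
The construction of $\mathcal L(T)$ terminates for any triangulation of a compact 3-manifold. List the finitely many such triangulations with $t$ tetrahedra. Let $\beta(t)$ be the largest first Betti number of a surface in any of the sets $\mathcal L(T)$, or zero if there are none. Now apply Theorem \ref{t:list} to a system with $k$ components.
\end{proof}

Next we show that the choice of conventions is immaterial. We use a result of Waldhausen \cite[Proposition 3.1 and Corollary 3.2]{waldhausen}. Let $Y$ be a closed orientable surface other than a sphere, and let $F\subset Y\times I$ be a connected, two-sided, incompressible surface other than a sphere, with $\partial F\subset Y\times\{0\}$. Then $F$ is parallel into $Y\times\{0\}$. In particular, if $F$ is closed then it is isotopic to a level surface.

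\begin{cor}
\label{c:peripheral}
The largest number of components of a system with no peripheral component is computable. The same holds for closed systems.
\end{cor}

\begin{proof}
Let $S$ be a non-empty system with $k$ components, none of them peripheral. Suppose it misses exactly $m$ components of $\partial M$, and add to $S$ a peripheral surface for each of these. No added surface is parallel to a component of $S$. If two added surfaces were parallel then $M$ would be a product and $S$ would be closed, making the components of $S$ peripheral. So we have a system with $k+m$ components. Let $G$ and $S'$ be as in Theorem \ref{t:list} for this system.

Suppose a component of $S'$ cuts off a collar of a component $Y$ of $\partial M$. A component of $G$ which met $Y$ would lie in this collar. It would be parallel into $Y$, and hence be a disk or $\partial$-compressible. As $G$ is essential, it misses $Y$, and therefore so does $S$. Also, two disjoint surfaces which cut off collars of $Y$ are parallel. So $S'$ has at most $m$ peripheral components. Deleting them leaves a member of $\mathcal S$ with at least $k$ components, none peripheral, which is closed if $S$ is. Theorem \ref{t:tests} recognizes peripheral components, so the maximum can be read off from $\mathcal S$.
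\end{proof}

\begin{cor}
The closed Haken number is computable for all compact, orientable, irreducible 3-manifolds, including those with compressible boundary.
\end{cor}

\begin{proof}
Let $D$ be a compressing disk for the boundary. By irreducibility, any closed incompressible surface can be isotoped off $D$. A closed surface disjoint from $D$ is incompressible if and only if it is incompressible after cutting along $D$. A product region between two such surfaces misses the boundary of the manifold, and hence misses $D$. So cutting along $D$ does not change $h_0$, where we sum over components if the result is disconnected. By Theorem \ref{t:tests} we may find and cut along such disks until the boundary is incompressible. Now apply Theorem \ref{t:main} to each piece.
\end{proof}

Finally, the {\it cut number} of $M$ is the largest number of components of a two-sided surface whose complement is connected. It equals the largest rank of a free quotient of $\pi_1(M)$ \cite{jaco72}, and its computability is a known consequence of the theory of equations in free groups \cite{razborov}. It also follows from Theorem \ref{t:list}.

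\begin{thm}
{\rm [Jaco \cite{jaco72}, Razborov \cite{razborov}]} The cut number of $M$ is computable.
\end{thm}

\begin{proof}
A two-sided surface has connected complement exactly when its components are independent in $H_2(M,\partial M;\Z/2)$. So the rank of any system is at most the cut number.

Conversely, take a surface which realizes the cut number, and compress and $\partial$-compress it as far as possible. The span of the classes of its components does not shrink. Spheres and disks are null-homologous, and parallel components are homologous. So we may discard all spheres and disks, and all but one member of each parallel family, without changing the span. This leaves a system whose rank is at least the cut number.

The cut number is thus the largest rank of a system. By Theorem \ref{t:list} it is the largest rank of a member of $\mathcal S$.
\end{proof}

\end{document}
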